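\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear Models for Actions on the $4$-Sphere]{Linear Models for Smooth Finite Group Actions on the Four-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act smoothly on a homotopy $4$-sphere $X$, preserving orientation. We show that the action has the fixed point data of a unique linear action: there is a five-dimensional real representation $V$ whose unit sphere has the same fixed sets as $X$ for all subgroups, and the same tangential representations. This is false for homology $4$-spheres. The main case is that of the icosahedral group, where we study arcs of equivariant flat connections and the fixed arcs in the Yang-Mills moduli space of charge six. As an application, the dimension of the fixed set of $G$ is given by an average of the rotation data of its elements.
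\end{abstract}

\maketitle

\section{Introduction}

Smooth finite group actions on $S^4$ need not be conjugate to linear ones, since a fixed $2$-sphere can be knotted \cite{Gif66}. One can still ask whether the \emph{fixed point data} are linear, that is, whether the fixed sets of all subgroups and the tangential representations along them agree with those of a linear action. Gauge theory has been effective for questions of this kind. Furuta \cite{F89} used the induced action on an instanton moduli space to exclude actions on $S^4$ with a single fixed point. Hambleton-Lee \cite{HL95} and Hambleton-Tanase \cite{HT04} found linear models for cyclic groups of odd order acting on simply-connected definite $4$-manifolds, and Baraglia \cite{Bar26} has recently sharpened the prime order case by Seiberg-Witten theory.

For non-cyclic groups less is known, even on $S^4$. Demichelis \cite{Dem89} showed that the fixed set of an orientation-preserving action on a homology $4$-sphere is a sphere or is empty, and Breton \cite{Bre11} showed that elementary abelian groups have the singular sets of linear actions. After work of Mecchia and Zimmermann \cite{MZ11}, Chen, Kwasik and Schultz \cite{CKS16} proved that a finite group with an effective, locally linear, orientation-preserving action on $S^4$ is isomorphic to a subgroup of $SO(5)$. This answers the orientation-preserving case of \cite[Problem 9]{Edm}. Their theorem identifies the abstract group, but does not provide a linear model for the action. The difficulty is that, when there is no global fixed point, different subgroups have their rotation numbers at unrelated points. In this paper we find the linear model for every finite group.

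\begin{thmA}
Let a finite group $G$ act smoothly on a homotopy $4$-sphere $X$, preserving orientation. There is a five-dimensional real representation $V$ of $G$, unique up to isomorphism, such that
\begin{enumerate}
\item for every subgroup $H$, the fixed set $X^H$ is homeomorphic to the unit sphere $S(V^H)$;
\item for every $x\in X$, the representation $T_xX\oplus\bR$ of the stabilizer $G_x$ is the restriction of $V$.
\end{enumerate}
\end{thmA}

\begin{remark}
For solvable groups our proof applies to every integral homology $4$-sphere. In general simple connectivity is needed. The icosahedral group $A_5$ acts on the Poincar\'e sphere $SO(3)/A_5$ with one fixed point \cite{FR59}. Let $Y$ be the complement of an invariant open ball about this point. Then $A_5$ acts on the homology $4$-sphere $\partial(Y\times D^2)$ without fixed points, although its rotation data are those of a linear action with a fixed circle.
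\end{remark}

The fundamental group enters only through the following special case.

\begin{thmB}
Let $A_5$ act smoothly on a homotopy $4$-sphere without a global fixed point. Then the elements of orders $3$ and $5$ have isolated fixed points, and the rotation numbers $(a,b)$ of an element of order $5$ satisfy $b\equiv\pm2a\pmod 5$.
\end{thmB}

These are the data of the irreducible five-dimensional representation. Averaging the character of $V$ in Theorem A gives a formula which decides whether a given action has a fixed point.

\begin{corC}
In the situation of Theorem A, let $(\alpha_g,\beta_g)$ be the rotation angles of $g\in G$ at any one of its fixed points. With the convention $\dim\emptyset=-1$,
$$\dim X^G=\frac{2}{|G|}\sum_{g\in G}(\cos\alpha_g+\cos\beta_g).$$
\end{corC}

We obtain $V$ at first as a virtual representation, the index of the instanton-one deformation operator. When $G$ has an abelian normal subgroup we show that it is an actual representation by Smith theory and character theory, together with a rho invariant calculation in the manner of Casson and Gordon \cite{CG78}. Each of the two assertions of Theorem B is proved by constructing an arc in an equivariant moduli space and showing that it has nowhere to end. The first arc consists of flat connections with varying holonomy around the singular set. The idea of using the icosahedral representation to force a second representation of an equivariant fundamental group is due to Sadofschi Costa \cite{SC}, who applied it to $2$-complexes. The second arc consists of invariant instantons. Here we use the method of separating fixed arcs by their equivariant bundles, as in \cite{F89}, \cite{HL95} and \cite{Anv16}.

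\section{The Tangential Character}

Until the end of Section 4, $X$ is any smooth oriented integral homology $4$-sphere. All actions are smooth and orientation-preserving. We may assume that they are effective, and we fix an invariant metric. We write $D_{2n}$ for the dihedral group of order $2n$, so that $D_4=\bZ/2\times\bZ/2$. We use freely that finite group actions on spheres of dimension at most two are conjugate to orthogonal ones. For each $g\in G$, the components of $X^g$ have even dimension, and $X^g$ has Euler characteristic $2$ by the Lefschetz formula.

\begin{lem}\label{normal}
Suppose $G$ preserves a smooth $2$-sphere $F\subset X$. Then a tubular neighborhood of $F$ is equivariantly diffeomorphic to $S(U)\times U'$, for real representations $U$ and $U'$ of dimensions $3$ and $2$.
\end{lem}
\begin{proof}
Choose an invariant orthogonal connection on the normal bundle. Its curvature is exact because $F\cdot F=0$, and by averaging it has an invariant primitive with values in the adjoint line bundle. Subtracting this gives an invariant flat connection. Let $U'$ be the space of parallel sections.
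\end{proof}

\begin{lem}\label{cyclic}
For $g\ne1$ the set $X^g$ is a $2$-sphere or a pair of points. A neighborhood of $X^g$ is equivariantly diffeomorphic, preserving orientation, to a neighborhood of the fixed set of a rotation of $S^4$.
\end{lem}
\begin{proof}
By Smith theory, a power of $g$ of prime order fixes a $2$-sphere or two points. If some such power fixes a $2$-sphere $F$, then $X^g=F^g$ and the claim follows from Lemma \ref{normal}. Otherwise $\langle g\rangle$ has two fixed points and acts freely elsewhere. The two tangential representations are then isomorphic by \cite[Theorem 7.27]{AB68}. If $g$ has order two, the isomorphism can be chosen to reverse orientation. If not, it must reverse orientation, because the two contributions to the $G$-signature formula are non-zero and have sum zero.
\end{proof}

We can therefore define a class function on $G$ by
$$\chi(g)=1+\tr(g\,|\,T_xX),\qquad x\in X^g .$$
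An involution has $\chi=1$ if it fixes a $2$-sphere and $\chi=-3$ otherwise. For an element of order three the corresponding values are $2$ and $-1$.

\begin{prop}
The function $\chi$ is the character of a virtual real representation of $G$.
\end{prop}
\begin{proof}
Let $A$ be the Levi-Civita connection on the bundle $\Lambda^-$ of anti-self dual forms, and consider the invariant real elliptic operator
$$d_A^*+d_A^+:\Omega^1(\Lambda^-)\longrightarrow\Omega^0(\Lambda^-)\oplus\Omega^2_+(\Lambda^-).$$
Its index is $-2p_1(\Lambda^-)-3=5$. By \cite{AS68}, its Lefschetz number at $g\neq 1$ depends only on an oriented neighborhood of $X^g$. By Lemma \ref{cyclic} we may compute it for a rotation of the round sphere. There $A$ is the standard instanton, the cokernel vanishes, and the kernel is the tangent space at the center of the moduli space $B^5$ \cite{AHS78}. This is the standard representation of $SO(5)$, so the Lefschetz number is $\chi(g)$.
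\end{proof}

We say that $G$ has \emph{property} (L) if either $X^G\ne\emptyset$, or $\chi$ is the character of an actual representation with no trivial summand. In the first case $\chi$ is the character of $T_xX\oplus\bR$. Our task is to show that (L) always holds. We may work with complex characters, since a virtual real representation is actual if its complexification is.

\begin{lem}\label{borel}
Elementary abelian $2$-groups have property \textup{(L)}.
\end{lem}
\begin{proof}
The fixed set of each subgroup $B$ is a mod $2$ homology sphere, of dimension $n(B)\ge-1$. Let $V$ contain the trivial character $n(G)+1$ times, and each other character $\lambda$ with multiplicity $n(\ker\lambda)-n(G)$. Borel's formula \cite[XIII]{Bor60} for the action of $G/B$ on $X^B$ says that $\dim V^B=n(B)+1$. Taking $B$ cyclic shows that $V$ has character $\chi$.
\end{proof}

\begin{lem}\label{spheres}
If $G$ has a non-trivial abelian normal subgroup $N$, then $X^G$ is empty or a sphere of dimension at most two.
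\end{lem}
\begin{proof}
For $1\neq g\in N$, the group $N$ acts orthogonally on $X^g$, so $X^N$ is empty or a sphere. In turn $G$ acts orthogonally on $X^N$.
\end{proof}

\begin{lem}\label{link}
If $g$ has prime order $p$ and fixes a $2$-sphere $F$, then every non-empty, connected, simply-connected $g$-invariant subcomplex $K$ of $X$ meets $F$.
\end{lem}
\begin{proof}
On the homology circle $X-F$ choose an invariant closed $1$-form with period one on the meridian, and integrate it to a map $f:X-F\to\bR/\bZ$. The difference $f\circ g-f$ is constant. Restricting to an invariant meridian shows that this constant has order $p$. If $K$ missed $F$, then $f|_K$ would lift to a real function $\tilde f$. The constant $\tilde f\circ g-\tilde f$ would sum to zero over an orbit and hence vanish, a contradiction.
\end{proof}

\section{Invariant Spheres}

In this section we prove (L) when a suitable normal subgroup has a fixed point.

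\begin{lem}\label{join}
In the situation of Lemma \ref{normal}, we have $\chi(g)=\chi_U(g)+\chi_{U'}(g)$ if $g$ has a fixed point on $F$, or if $g$ acts on $U$ as $-R$ for a rotation $R$ whose order is odd or equal to $4$.
\end{lem}
\begin{proof}
The first case is immediate. In the others $g$ reverses the orientation of $F$, so it acts on $U'$ as a reflection and $\chi_{U'}(g)=0$.

Suppose $R$ has odd order $k$. Then $g^k$ is an involution acting freely on $F$, so its fixed points are isolated by Lemma \ref{link}. It therefore acts as $-1$ on the tangent space at a fixed point of $g$. Since $g=g^kg^{k+1}$, we get $\chi(g)=2-\chi(g^{k+1})$. The element $g^{k+1}$ acts as $R$ on $U$ and trivially on $U'$, so $\chi(g)=-\tr R$, as required.

Suppose $R$ has order $4$. Then $g^2$ is a half-turn of $F$ acting trivially on $U'$, so it fixes a $2$-sphere through the two poles. Since $g$ exchanges the poles, it acts on this sphere as a half-turn. Its rotation angles are $(\pi,\pm\pi/2)$, and $\chi(g)=-1=\chi_U(g)$.
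\end{proof}

\begin{lem}\label{pair}
Suppose $X^G=\emptyset$ and $G$ has an orbit $\{x,y\}$ of size two, with stabilizer $G_0$. Then $\chi$ is an actual character. If $x$ is isolated in $X^{G_0}$, then $\chi$ has no trivial summand.
\end{lem}
\begin{proof}
Let $\varepsilon$ be the sign character of $G/G_0$ and put $\psi=\chi-\varepsilon$. The restriction of $\psi$ to $G_0$ is the character of $T_xX$. If $\psi$ is an actual character, both claims follow. Assume that it is not.

Let $g\notin G_0$. Then $g^2$ fixes $x$, $y$ and the fixed points of $g$. So either $g^2=1$, or $g^2$ fixes a $2$-sphere on which $g$ acts as a half-turn. In both cases $g$ has rotation angles $(\pi,\varphi)$ for some $\varphi$, and $\psi(g)=2\cos\varphi$. Write $\psi=\sum a_\theta\theta$ in terms of irreducible characters. Then
\begin{equation}\label{norm}
\frac12\sum_\theta(a_\theta-a_{\varepsilon\theta})^2=\frac12\|\psi-\varepsilon\psi\|^2=\frac1{|G_0|}\sum_{g\notin G_0}\psi(g)^2\le4 .
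\end{equation}
Choose $\theta$ with $a_\theta<0$. Since $\psi|_{G_0}$ is an actual character, we have $\varepsilon\theta\ne\theta$ and $a_\theta+a_{\varepsilon\theta}\ge0$. Hence $a_{\varepsilon\theta}-a_\theta\ge2$, and equality holds in \eqref{norm}. This forces $\varphi\in\{0,\pi\}$ for all $g\notin G_0$. So every element outside $G_0$ is an involution, and it acts on $G_0$ by inversion.

If $G_0$ has no element of order greater than two, we are done by Lemma \ref{borel}. Otherwise let $h$ be such an element, with oriented rotation angles $(\alpha,\beta)$ at $x$. By Lemma \ref{cyclic} its angles at $y$ are $(\alpha,-\beta)$. An element outside $G_0$ carries $h$ at $x$ to $h^{-1}$ at $y$ and preserves orientation, so $\sin\alpha\sin\beta=0$ (compare \cite{Edm10}). Thus $h^2$ fixes a $G$-invariant $2$-sphere $F$ through $x$. Every element of $G$ either fixes $x$ or is an involution, so Lemma \ref{join} gives $\chi=\chi_U+\chi_{U'}$. Finally $U^G=0$ because $X^G=\emptyset$, and $(U')^G=0$ because $h^2$ rotates $U'$.
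\end{proof}

\begin{prop}\label{even}
If $G$ has a normal subgroup $N$ such that $X^N$ is a $2$-sphere or a pair of points, then $G$ has property \textup{(L)}. In particular this holds if $G$ has a non-trivial cyclic normal subgroup.
\end{prop}
\begin{proof}
Assume $X^G=\emptyset$. The case of two points is Lemma \ref{pair}. Let $F=X^N$ be a $2$-sphere, so that $U^G=(U')^G=0$, and let $G_+$ be the subgroup preserving the orientation of $F$.

If $U$ is irreducible, every element acts on it as $\pm R$ with $R$ a rotation of order at most five. If $G_+$ acts trivially on $F$, every element acts as $\pm1$. In both cases Lemma \ref{join} applies to all of $G$ and gives (L).

In the remaining case $U$ contains an invariant line. By Lemma \ref{pair}, $\chi$ is the character of a representation $V$. Every element of $G_+$ has a fixed point on $F$, so $\dim V^{G_+}=\dim U^{G_+}\le1$. If this dimension is zero we are done. If it is one, then $X^{G_+}$ is a pair of points, which is the first case.
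\end{proof}

If $D_4$ fixes a circle $C$, its three involutions fix $2$-spheres $F_1,F_2,F_3$. These meet pairwise in $C$, which divides them into six hemispheres.

\begin{lem}\label{A4}
Let $G=A_4$. Then $D_4$ fixes a circle $C$. An element $c$ of order three fixes a $2$-sphere if and only if it fixes $C$ pointwise.
\end{lem}
\begin{proof}
The three involutions are conjugate. They cannot all have $\chi=-3$, by Lemma \ref{borel}. So they have $\chi=1$, and $D_4$ fixes a circle. If $c$ fixes $C$ pointwise, its fixed points are not isolated. Otherwise $X^G=\emptyset$. Since $c$ and any involution generate $G$, the set $X^c$ then misses the simply-connected complex $F_1\cup F_2\cup F_3$, and Lemma \ref{link} applies.
\end{proof}

\begin{prop}\label{odd}
If $G$ has a normal subgroup $N\cong D_4$ fixing a circle $C$, then $G$ has property \textup{(L)}.
\end{prop}
\begin{proof}
We may assume that $X^G=\emptyset$ and that $G$ has no non-trivial cyclic normal subgroup. The action on the six hemispheres defines a three-dimensional signed permutation representation $W$. If $g$ fixes a point of $C$, it acts on the normal space there as it does on $W$. As $g$ preserves orientation, it follows that the kernel of $W$ acts freely on $C$. The kernel is thus cyclic, and hence trivial. The image of $N$ consists of the diagonal matrices of determinant one. The image of $G$ contains no other diagonal matrix, since it would then contain the central element $-1$. So $G/N$ embeds in $S_3$, and it permutes the involutions of $N$ transitively. Therefore $G$ is $A_4$ or $S_4$.

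Suppose $A_4$ fixes $C$ pointwise. Then $G=S_4$ has an orbit of size two, and $\chi$ is an actual character by Lemma \ref{pair}. The subgroup $D_8$ has no fixed point, so by Proposition \ref{even} there is no trivial summand even on $D_8$.

Otherwise $G/N$ acts faithfully on $C=S(W')$, where $W'$ is a two-dimensional representation. We have $\chi=\chi_W+\chi_{W'}$ on all elements with a fixed point on $C$. The remaining elements have order three, and on them both sides equal $-1$ by Lemma \ref{A4}. Neither $W$ nor $W'$ has a trivial summand.
\end{proof}

\section{Rho Invariants and the Group $(\bZ/2)^4\rtimes\bZ/5$}

Now let $N$ be an abelian minimal normal subgroup of $G$ with $X^N=\emptyset$. It is an elementary abelian $p$-group, and $p=2$ because $X$ has Euler characteristic $2$.

\begin{lem}\label{sixteen}
We have $N\cong(\bZ/2)^4$, and $\chi|_N$ is a sum of five distinct characters $\lambda_1,\dots,\lambda_5$ with product one, permuted transitively by $G$. An element which permutes them cyclically has order five.
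\end{lem}
\begin{proof}
By Lemma \ref{borel}, $\chi|_N$ is a sum of five non-trivial characters. Also $|N|\geq4$, since cyclic groups have fixed points. By minimality of $N$, each $G$-orbit of these characters generates the dual group and has product one. So each orbit has at least three elements, and there is a single orbit, of size five. The dual group is then a quotient of $\bF_2^5/(1,1,1,1,1)$, which is irreducible under a $5$-cycle. Hence $N$ has rank four.

The subgroup $\ker\lambda_i$ fixes two points, which we call $\pm x_i$, and $N$ exchanges them. It acts on $T_{x_i}X$ as the full diagonal subgroup of $SO(4)$, which is its own centralizer. It follows that $N$ is its own centralizer in $G$. If $g$ induces a $5$-cycle, then $g^5$ is an element of $N$ commuting with $g$, and so $g^5=1$.
\end{proof}

Fix such an element $g$, put $H=N\rtimes\langle g\rangle$, and label the points so that $gx_i=x_{i+1}$. The action on the ten points $\pm x_i$ defines a signed permutation representation $V_0$ of $H$. For $I\subset\{1,\dots,5\}$ with $|I|\le3$, let $X_I$ be the fixed set of $\bigcap_{i\in I}\ker\lambda_i$. This is a sphere of dimension $|I|-1$ on which $N$ acts as the group of coordinate reflections. The union $K$ of the $X_I$ is the singular set of $N$, and it is a copy of the $2$-skeleton of the cross-polytope with vertices $\pm x_i$. The stabilizer in $H$ of each cell fixes it pointwise. So $K$ is equivariantly homeomorphic to the corresponding complex $K_0\subset S(V_0)$.

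\begin{lem}\label{nbhd}
Let $\nu$ be an invariant regular neighborhood of $K$. Then $\nu/H$ is homeomorphic to the product of an interval with the punctured lens space $L(5,2)$.
\end{lem}
\begin{proof}
We first identify $\nu$ with a neighborhood of $K_0$. The edges at a vertex give a basis of the tangent space, labeled by the vertices to which they lead. In the same way the triangles along an edge frame its normal bundle. This identifies the $0$-handles and $1$-handles equivariantly.

For $|I|=3$, the directions toward the two vertices $x_j$ with $j\notin I$ frame the normal bundle of $X_I$ over its $1$-skeleton. The group $N$ preserves these two vector fields up to sign, preserves the orientation of $X$, and permutes the eight triangles of $X_I$ transitively. So the eight relative Euler numbers are equal. Their sum is $X_I\cdot X_I=0$, and hence they vanish. The same holds in $S(V_0)$, so the identification extends over the $2$-handles. It can be extended equivariantly, since the stabilizer of a triangle acts on its normal bundle by $\pm1$.

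The quotient $S(V_0)/N$ is the double of a $4$-simplex, and $K_0/N$ is the $2$-skeleton of the boundary of this simplex. The cyclic permutation acts on the boundary with quotient $L(5,2)$, and the five facets form one free orbit. Thus $K_0/H$ is a spine of a two-sided punctured $L(5,2)$.
\end{proof}

For a closed oriented $3$-manifold $M$ and a character $\alpha:H_1(M)\to\bZ/5\subset U(1)$, let $\rho(M,\alpha)$ be the Atiyah-Patodi-Singer invariant \cite{APS2}. If $(M,\alpha)$ bounds, it is the difference of the untwisted and twisted signatures of the filling. It is additive under connected sum. It is also invariant under mod $5$ homology cobordism (compare \cite{CG78}). Indeed, $\bF_5[\bZ/5]$ is a local ring, so the five-fold cover of such a cobordism is again a mod $5$ homology cobordism, and both signatures vanish. Up to an overall sign,
$$\rho(L(5,q),a)=\frac15\sum_{k=1}^4\cot\frac{\pi k}5\cot\frac{\pi kq}5\Big(1-\cos\frac{2\pi ka}5\Big).$$
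For $a=\pm1$ and $a=\pm2$ the values are $3/5$ and $7/5$ when $q=1$, and $-1/5$ and $1/5$ when $q=2$.

\begin{prop}\label{five}
We have $\chi(g)=0$.
\end{prop}
\begin{proof}
The element $g$ acts freely on the simply-connected complex $K$, so its fixed points are isolated by Lemma \ref{link}. If its rotation numbers are $(a,\pm2a)$, then $\chi(g)=0$. Suppose instead that they are $(a,\pm a)$.

By transfer, $X/N$ is a $\bZ_{(5)}$-homology sphere, and $g$ acts on it with two fixed points. Remove invariant balls about these points, divide by $g$, and drill out an arc which joins the two boundary components and misses $\nu/H$. The result is a $4$-manifold $Z$ with boundary $L(5,1)\,\#-L(5,1)$. It has the $\bZ_{(5)}$-homology of a punctured $L(5,1)$, whose only reduced group is $H_1=\bZ/5$.

Since $K/N$ is connected, $H_1(\nu/H)=\bZ/5$ maps onto this group. So $\nu/H\to Z$ is a $\bZ_{(5)}$-homology equivalence. By excision and duality, the closure of $Z-\nu/H$ is a mod $5$ homology cobordism between
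$$L(5,2)\,\#-L(5,2)\qquad\text{and}\qquad L(5,1)\,\#-L(5,1).$$
Every character of the first has $|\rho|\le2/5$, while the second has a character with $|\rho|=7/5$. This is a contradiction.
\end{proof}

\begin{thm}\label{solv}
If $G$ has a non-trivial abelian normal subgroup, then $G$ has property \textup{(L)}.
\end{thm}
\begin{proof}
Let $N$ be an abelian minimal normal subgroup. If $X^N\neq\emptyset$, it is a sphere of dimension at most two. When it is a circle, $N$ is a non-cyclic abelian subgroup of $SO(3)$, so $N\cong D_4$. Thus Propositions \ref{even} and \ref{odd} cover this case.

Suppose $X^N=\emptyset$, and let $G_1$ be the stabilizer of $\lambda_1$. By Clifford theory
$$\chi=\Ind_{G_1}^G\theta+\chi',$$
where $\theta$ is the part of $\chi|_{G_1}$ lying over $\lambda_1$, and no constituent of $\chi'$ lies over any $\lambda_i$. Here $\theta$ has degree one and $\chi'$ has degree zero. The group $G_1$ preserves $\{\pm x_1\}$, so $\theta$ is an actual character by Lemma \ref{pair}. It remains to show that $\chi'(g)=0$ for every $g\in G$.

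If $g$ induces a $5$-cycle on the $\lambda_i$, the induced character vanishes at $g$, and so does $\chi$ by Proposition \ref{five}. Otherwise choose a minimal normal subgroup of $\langle N,g\rangle$ inside $N$. By Lemma \ref{sixteen} it must have a fixed point. By the first paragraph, $\chi$ restricts to an actual character of $\langle N,g\rangle$. Then so does its part $\chi'$, which has degree zero and therefore vanishes.
\end{proof}

\section{Equivariant Flat Connections}

In this section and the next, $X$ is a homotopy $4$-sphere, $G=A_5$ and $X^G=\emptyset$. The maximal subgroups of $G$ are the conjugates of $A_4$, $D_6$ and $D_{10}$, and distinct maximal subgroups have disjoint fixed sets. Involutions have $\chi=1$ by Lemma \ref{A4}. For $p=3,5$, Proposition \ref{even} applies to $D_{2p}$, and averaging $\chi$ gives
\begin{equation}\label{dih}
X^{D_{2p}}=S^1\ \text{ if }X^{\bZ/p}=S^2,\qquad X^{D_{2p}}=S^0\ \text{ if }X^{\bZ/p}=S^0 .
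\end{equation}
Let $\widehat G\subset SU(2)$ be the binary icosahedral group, and let $G$ act on $\fg=\mathfrak{su}(2)$ by the adjoint representation.

\begin{lem}\label{sigma}
Suppose an element of order $p\in\{3,5\}$ fixes a $2$-sphere $F$. Put $D=D_{10}$ if $p=3$, and $D=D_6$ if $p=5$. There is an invariant $2$-complex $\Sigma\subset G\cdot F$, whose two-dimensional strata are permuted transitively, such that
$$\Sigma\cap X^D=\emptyset,\qquad H_1(\Sigma)=0,\qquad \dim\,(H_2(\Sigma)\otimes\fg)^G=1 .$$
\end{lem}
\begin{proof}
The first condition is automatic, because $D$ and any element of order $p$ generate $G$.

For $p=5$ take $\Sigma=G\cdot F$, a disjoint union of six spheres. By \eqref{dih} the stabilizer $D_{10}$ acts on $F$ by a reflection. So $H_2(\Sigma)$ is induced from the sign character of $D_{10}$, which occurs once in $\fg$.

For $p=3$, the group $\bZ/3$ lies in two copies of $A_4$ and one copy of $D_6$. By Lemma \ref{A4} and \eqref{dih}, these fix three disjoint circles $C$, $C'$ and $C''$ in $F$. The group $D_6$ acts as the reflection in $C''$ and exchanges $C$ and $C'$. Let $\Delta\subset F$ be the disk bounded by $C$ which misses $C'$ and $C''$, and take $\Sigma=G\cdot\Delta$. Interior points of $\Delta$ have stabilizer exactly $\bZ/3$, and the reflection moves $\Delta$ off itself. So $\Sigma$ has five components, each made of four disks with a common boundary circle. It follows that $H_1(\Sigma)=0$ and that $H_2(\Sigma;\bR)$ is induced from the three-dimensional irreducible representation of $A_4$. This representation is the restriction of $\fg$.
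\end{proof}

\begin{prop}\label{flat}
The elements of orders $3$ and $5$ have isolated fixed points.
\end{prop}
\begin{proof}
Suppose not, and take $p$, $D$ and $\Sigma$ as in Lemma \ref{sigma}. Let $X_0$ be the complement of an open invariant regular neighborhood of $\Sigma$, with a base point fixed by $D$, and put $\pi=\pi_1(X_0)$. The lifts of the elements of $G$ to the universal cover of $X_0$ form an extension of $G$ by $\pi$. Pulling it back to $\widehat G$ gives a finitely presented group $\Gamma$ and an exact sequence
$$1\longrightarrow\pi\longrightarrow\Gamma\xrightarrow{\ r_0\ }\widehat G\longrightarrow1 .$$
The base point lifts the binary dihedral group $\widehat D$ to a subgroup of $\Gamma$.

Rotation through $2\pi/p$ about a two-dimensional stratum of $\Sigma$ defines an element $\mu\in\Gamma$, whose sign we choose so that $r_0(\mu)$ has order $p$. Then $m=\mu^p\in\pi$ is a meridian. Since $X$ is simply-connected, the conjugates of $m$ in $\Gamma$ generate $\pi$. Consider the compact real algebraic set
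$$\cR=\{r:\Gamma\to SU(2)\ :\ r|_{\widehat D}=r_0|_{\widehat D}\}$$
and the polynomial function $f(r)=\tr r(\mu)-\tr r_0(\mu)$.

\emph{The only zero of $f$ is $r_0$.} If $f(r)=0$, then $r(\mu)$ has order $p$, so $r$ kills $m$ and factors through $\widehat G$. There are two conjugacy classes of non-trivial homomorphisms $\widehat G\to SU(2)$, and they are distinguished by the trace of any element of order five. Either $r_0(\mu)$ or an element of $\widehat D$ has order five, so $r$ is conjugate to $r_0$. The conjugating element centralizes the non-abelian group $\widehat D$, so it is $\pm1$.

\emph{Near $r_0$ the set $\cR$ is a non-singular curve, and $df\neq0$ at $r_0$.} Since $\widehat D$ is finite and $\fg^D=0$, we have $H^*(\widehat D;\fg)=0$. The Zariski tangent space at $r_0$ is therefore $H^1(\Gamma,\widehat D;\fg)=H^1(\Gamma;\fg)$, and the obstructions to extending deformations lie in $H^2(\Gamma;\fg)$. By transfer and Alexander duality,
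\begin{align*}
H^1(\Gamma;\fg)&=(H^1(X_0)\otimes\fg)^G=(H_2(\Sigma)\otimes\fg)^G\cong\bR,\\
H^2(\Gamma;\fg)&\subset H^2(X_0)\otimes\fg=H_1(\Sigma)\otimes\fg=0 .
\end{align*}
So $r_0$ is a non-singular point of dimension one. Let $u$ be a non-zero tangent cocycle. Its restriction to $\pi$ is a non-zero equivariant homomorphism, so $u(m)\ne0$. On the other hand
$$u(m)=(1+\mu+\dots+\mu^{p-1})\,u(\mu)$$
is $p$ times the component of $u(\mu)$ along the axis of $r_0(\mu)$. As this component is non-zero, $df(u)=\tr\big(u(\mu)r_0(\mu)\big)\neq0$.

The irreducible component of $\cR$ through $r_0$ is now a compact real algebraic curve. Such a curve is a finite graph with an even number of half-branches at every point \cite[\S9.5]{BCR98}. Hence $r_0$ lies on an embedded circle in $\cR$. The function $f$ changes sign at $r_0$, so it has a second zero on this circle. This is a contradiction.
\end{proof}

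\section{Proof of Theorem B}

It remains to determine the rotation numbers in order five. Let $\cM_k$ be the moduli space of anti-self dual $SU(2)$ connections of charge $k>0$ on $X$. All of these are irreducible, since $X$ is a homotopy sphere. We recall three standard facts; see \cite{DK90}, and \cite{F89}, \cite{BM93}, \cite{BKS90} for the equivariant setting.

\emph{Equivariant bundles.} A point $[A]$ of the fixed set $\cM_k^G$ determines a unique lift of the $G$-action to the adjoint bundle $P$ which preserves $A$. The isomorphism class of the oriented equivariant bundle $P$ is locally constant on $\cM_k^G$.

\emph{Transversality.} For a generic invariant metric, each component of $\cM_k^G$ is a smooth manifold without boundary. Only the invariant part of the cokernel is involved here, and the Freed-Uhlenbeck argument \cite{FU91} applies because an invariant metric can be varied at will near a free orbit. We fix such a metric.

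\emph{Ends.} Let $z_1,\dots,z_k$ be distinct points. Since $b^+=0$, the instantons near the ideal point consisting of these points and the trivial connection are parametrized by the Taubes construction \cite[\S\S7.2, 8.2]{DK90}. The parameters are a center near each $z_i$, a small scale, and an oriented isometry $\phi_i$ from the fiber of $\Lambda^+$ at the center to $\bR^3$, modulo the diagonal action of $SO(3)$. The bundle $P$ is the product with fiber $\bR^3$ away from the centers. At a center $z$ one inserts the bundle $\Lambda^-$ of the sphere $T_zX\cup\infty$, using $\phi_i$ to identify its fiber at infinity with $\bR^3$. The construction is natural in the metric, so it is equivariant when $\{z_1,\dots,z_k\}$ is an orbit.

By \eqref{dih} and Proposition \ref{flat}, the group $D_{10}$ fixes two points $x$ and $y$. Suppose, for a contradiction, that the rotation numbers of $\bZ/5$ are $(a,\pm a)$.

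\begin{lem}\label{ends}
The space $\cM_6^G$ has exactly two ends, and each is an arc.
\end{lem}
\begin{proof}
By Lemma \ref{A4} and Proposition \ref{flat}, the group $A_4$ has no fixed point. So the only orbits with at most six points are $G\cdot x$ and $G\cdot y$, and each has exactly six. By Uhlenbeck compactness, a divergent sequence in $\cM_6^G$ has a subsequence which concentrates one unit of charge at each point of one of these orbits, and converges elsewhere to the trivial connection.

Consider the fixed gluing parameters near $G\cdot z$, for $z=x$ or $y$. The centers are the points of the orbit, since $z$ is isolated in $X^{D_{10}}$, and the six scales are equal. The frames determine a homomorphism $r:G\to SO(3)$ and a $D_{10}$-equivariant oriented isometry $\phi:\Lambda^+_z\to(\bR^3,r)$. Each such pair $(r,\phi)$, up to conjugation, gives one arc parametrized by the scale.

By Lemma \ref{cyclic} we may label the points so that the oriented rotation numbers are $(a,a)$ at $x$ and $(a,-a)$ at $y$. On $\Lambda^+_y$ the group $\bZ/5$ acts trivially and the involutions do not. Since $r$ is either trivial or faithful, there is no end at $y$. On $\Lambda_x^+$ the group $D_{10}$ acts faithfully, by the restriction of exactly one of the two icosahedral representations $r$. The centralizer of $r(G)$ is trivial, and that of $r(D_{10})$ is generated by the half-turn $\tau$ about the five-fold axis. So there are two pairs, $(r,\phi)$ and $(r,\tau\phi)$.
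\end{proof}

\begin{lem}\label{euler}
The equivariant bundles of the two ends are not isomorphic.
\end{lem}
\begin{proof}
Let $g_1\in D_{10}$ be an involution and let $D_4=\{1,g_1,g_2,g_3\}$, with fixed spheres $F_i$ and fixed circle $C$. Choose $c$ of order three with $cg_ic^{-1}=g_{i+1}$, and fix an orientation of $F_1$. For either bundle $P$, the involution $g_1$ splits $P|_{F_1}$ into a fixed line bundle and a plane bundle $Q$.

Let $s$ be a unit section of this line bundle. Over $C$ the sections $s$, $cs$, $c^2s$ form an orthonormal frame, whose orientation is reversed when $s$ is replaced by $-s$. So there is a preferred $s$, for which the frame is positive. It orients $Q$, and the Euler number $e(Q)$ is an invariant of the oriented equivariant bundle $P$.

Outside small balls about $G\cdot x$, which miss $C$, both bundles are the product with fiber $(\bR^3,r)$, and $s$ is the same constant vector for both. Thus $e(Q)$ is a sum of contributions from the points of $G\cdot x$ on $F_1$. There are two such points, $x$ and $g_2x$. Their contributions are equal, because $g_2$ reverses the orientations of both $F_1$ and $Q$. On the fixed $2$-sphere of $g_1$ in $T_xX\cup\infty$ we have $\Lambda^-\cong\bR\oplus TS^2$. So the contribution at $x$ is $\pm2$, where the sign is determined by the $g_1$-fixed unit vector $\phi^{-1}(s)$. The half-turn $\tau$ reverses the axis of $r(g_1)$, so replacing $\phi$ by $\tau\phi$ changes this sign. The two Euler numbers are therefore $4$ and $-4$.
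\end{proof}

\noindent\textbf{Proof of Theorem B.}
The first assertion is Proposition \ref{flat}. If the second fails, consider the component of $\cM_6^G$ containing one of the arcs of Lemma \ref{ends}. It is a non-compact connected $1$-manifold without boundary, so it has two ends and contains both arcs. This contradicts Lemma \ref{euler}.\qed

\section{Proof of Theorem A}

Mecchia and Zimmermann \cite{MZ11} show that a non-solvable finite group with a smooth, effective, orientation-preserving action on a homology $4$-sphere is one of $A_5$, $S_5$, $A_6$, $S_6$, or embeds in $(\bZ/2)^4\rtimes S_5$, $O(3)\times O(2)$ or $O(4)$. The only non-trivial finite subgroups of the last three groups without a non-trivial abelian normal subgroup are $A_5$ and $S_5$. So Theorem \ref{solv} leaves just the four groups $A_5$, $S_5$, $A_6$ and $S_6$. Of these only $A_5$ embeds in $SO(4)$. Its faithful four-dimensional representations are the irreducible one and the sums of an icosahedral representation with a trivial line.

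We first recover the theorem of Demichelis \cite{Dem89} in the form we need.

\begin{lem}\label{dem}
If $X^G\neq\emptyset$, then $X^G$ is homeomorphic to a sphere.
\end{lem}
\begin{proof}
For the trivial group this is Freedman's theorem \cite{Fre82}. By Lemma \ref{spheres} we may then assume $G=A_5$. If the tangential representation is reducible, $X^G$ is a closed $1$-manifold in the circle $X^{D_4}$. If it is irreducible, $X^G$ is the transverse intersection of the circles $X^{A_4}$ and $X^{D_6}$ in the $2$-sphere $X^{\bZ/3}$. So it has an even number of points, and it lies in $X^{\bZ/5}=S^0$.
\end{proof}

\begin{prop}\label{simple}
On a homotopy $4$-sphere, the groups $A_5$, $S_5$, $A_6$ and $S_6$ have property \textup{(L)}.
\end{prop}
\begin{proof}
A virtual character of degree five and norm one is irreducible, so in most cases it is enough to compute $\|\chi\|$.

If $A_5$ has no fixed point, Theorem B shows that $\chi$ takes the values $1,-1,0$ on elements of orders $2,3,5$. Hence $\|\chi\|^2=(25+15+20)/60=1$.

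We will use the following observation twice. Suppose $\chi=-1$ on the elements of order three in a subgroup $S_4$. By Theorem \ref{solv}, $\chi|_{S_4}$ is an actual character, and its restriction to $A_4$ shows that it is a sum of irreducibles of degrees two and three. So $\chi=\pm1$ on $S_4-A_4$.

Let $G=S_5$. Suppose $A_5$ has a fixed point. Elements of order five are conjugate to their squares, so the tangential representation is irreducible. Then $X^{A_5}=S^0$ by Lemma \ref{dem}, and Proposition \ref{even} applies. If $A_5$ has no fixed point, the observation gives $\chi=\pm1$ on transpositions and $4$-cycles. In particular transpositions fix $2$-spheres and have $\chi=1$. An element of order six then has angles $(\pm2\pi/3,\pm\pi/3)$, so it has $\chi=1$. Thus $\chi^2=1$ on all odd permutations, and $\|\chi\|=1$.

Let $G=A_6$ or $S_6$. A Sylow $3$-subgroup has a fixed point, where it acts as a sum of two planes with distinct kernels. So $\chi$ takes both values $2$ and $-1$ in order three. After applying an outer automorphism, we may assume that $\chi=-1$ on $3$-cycles and $\chi=2$ on cycle type $(3,3)$. The standard $A_5$ then has no fixed point, so $\chi=1$ on type $(2,2)$ and $\chi=0$ on $5$-cycles. The observation, applied to the normalizer of $A_4$ in $A_6$, gives $\chi=\pm1$ on type $(4,2)$. Therefore
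$$\sum_{g\in A_6}\chi(g)^2=25+45+40+160+90=360 .$$
In $S_6$, the standard $S_5$ gives $\chi=1$ on transpositions and $\chi^2=1$ on types $(4)$ and $(3,2)$. The sum of $\chi$ over $\langle(12),(34),(56)\rangle$ is divisible by $8$, which forces $\chi=-3$ on type $(2,2,2)$. For a $6$-cycle $g$, the element $g^3$ therefore acts as $-1$ on the tangent space at a fixed point, and $\chi(g)=2-\chi(g^4)=0$. The sum of $\chi^2$ over the odd permutations is $15+90+120+135=360$. So $\|\chi\|=1$ for both groups.
\end{proof}

\noindent\textbf{Proof of Theorem A.}
By Theorem \ref{solv} and Proposition \ref{simple}, every subgroup of $G$ has property (L). In particular $\chi$ is the character of a five-dimensional real representation $V$. Assertion (2) holds by the definition of $\chi$. It determines $V$, since every element has a fixed point. If $X^H=\emptyset$, then $V^H=0$ by (L). If $X^H\neq\emptyset$, then it is a sphere by Lemma \ref{dem}, and its dimension is $\dim V^H-1$ by (2).\qed

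\medskip
Corollary C follows, since $\dim X^G=\dim V^G-1$ is the average of $\chi-1$. The argument of Section 6 has no evident substitute for locally linear actions. It would be interesting to know whether $A_5$ has a locally linear action on $S^4$ in which an element of order five has rotation numbers $(1,1)$.

\end{document}
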